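\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Asmp}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A Donsker--Varadhan principle in infinite ergodic theory]
{A Donsker--Varadhan principle for occupation and waiting times of
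infinite ergodic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a full process-level large deviation principle for occupation and
waiting times of ergodic transformations with an infinite invariant measure.
Averages are logarithmic and the speed is $\log n$. The rate function is the
specific relative entropy, along the scaling flow, with respect to a skew
Bessel process. The hypotheses concern first moments only: a Darling--Kac set
of index in $(0,1)$ and, if there are several rays, convergence of their mean
occupation times. No mixing or Markov property is assumed. We obtain explicit
rate functions for the second order ergodic theorem and the strong arcsine
law, and apply the results to intermittent maps.
\end{abstract}

\subjclass{Primary 37A40, 60F10; Secondary 37A50, 60F17}
\keywords{infinite ergodic theory, large deviation principle, Darling--Kac
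set, generalized arcsine laws, second order ergodic theorem}

\maketitle

\section{Introduction}

When the invariant measure is infinite, normalized occupation and waiting
times typically converge in law rather than pointwise. The basic results are
the Darling--Kac theorem and the generalized arcsine laws of Dynkin and
Lamperti \cite{DK,Lam,Aa81,Tha98,Tha02,ThZw}. Sera \cite{Ser24} found sharp
estimates for the probability that one of these quantities is abnormally small
at a given time. Our aim is a large deviation \emph{principle} in the sense of
Donsker and Varadhan \cite{DV}, which assigns a cost to every statistical
behaviour of these quantities along an orbit. We begin with an example.

\begin{Ex}[Limit theorems for Boole's transformation]\label{Ex:1}
The map $Tx=x-1/x$ preserves the Lebesgue measure on $\bR$. Put
$Y=[-2^{-1/2},2^{-1/2}]$ and $A=(2^{-1/2},\infty)$, and let $S_n^B(x)$ count
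the times $0\le k<n$ with $T^kx\in B$. Under an absolutely continuous initial
distribution, $\pi S_n^Y/(2\sqrt n)$ converges in law to a half-normal
variable of mean one, and $S_n^A/n$ to an arcsine variable. Pointwise
convergence is restored by logarithmic averaging:
\[
 D_n=\frac1{\log n}\sum_{k=1}^n\frac1k\,\frac{\pi S_k^Y}{2\sqrt k}\to1,
 \qquad
 O_n=\frac1{\log n}\sum_{k=1}^n\frac{1_A\circ T^k}{k}\to\frac12
 \qquad\text{a.e.}
\]
The first statement is a second order ergodic theorem in the sense of
\cite{CE,ADF}. The second is the analogue of L\'evy's strong arcsine law.
\end{Ex}

\begin{Ex}[Large deviation principles for Boole's transformation]\label{Ex:2}
Let $\nu$ be the Cauchy distribution, or any probability measure with a
compactly supported Riemann integrable density. Put
$\psi(u)=\Gamma(u+1/2)/(\sqrt\pi\,\Gamma(u))$ for $u>-1/2$. Our results give
\begin{align*}
 \lim_{n\to\infty}\frac{\log\nu(D_n\ge t)}{\log n}
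 &=-\sup_{u}\{t\psi(u)-u\} &&(t>1),\\
 \lim_{n\to\infty}\frac{\log\nu(D_n\le t)}{\log n}
 &=-\sup_{u}\{t\psi(u)-u\} &&(0<t<1),\\
 \lim_{n\to\infty}\frac{\log\nu(O_n\ge t)}{\log n}
 &=\inf\{tu+(1-t)v:\psi(u)+\psi(v)=0\} &&(1/2<t<1).
\end{align*}
These are projections of one large deviation principle for the logarithmic
empirical measure of the whole rescaled path (Theorem \ref{Thm:LDP}).
\end{Ex}

The closest earlier result is that of Rouault, Yor and Zani \cite{RYZ}, who
proved a large deviation principle for the strong arcsine law of Brownian
motion. It is mentioned in \cite{Ser24} as a different kind of large
deviations from the one studied there. Large deviations at speed $\log n$ are
also known for clocks of self-similar processes \cite{YZ,DRZ} and for the
almost sure central limit theorem \cite{MS,Hec,HM}. In the latter problem the
Gaussian rate function requires all moments to be finite \cite{LS}, so a
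functional limit theorem does not by itself determine deviations at this
speed. For infinite ergodic transformations and renewal processes there are
functional limit theorems \cite{Ser20,AS} and almost sure theorems for
logarithmic averages \cite{ADF,FT}. Our use of the scaling flow together with
the translation flow follows Fisher and Talet \cite{FT}. We know of no earlier
large deviation principle for such averages in infinite ergodic theory. The
theorems below appear to be new even for renewal chains.

The difficulty is that events of probability $n^{-c}$ must be controlled on
about $\log n$ scales at once, while our hypotheses are first moment limits
with no rate. Conditioning on the past is not available under these
hypotheses, so we condition on the future. A resolvent identity shows that the
excursions satisfy an invariance principle \emph{uniformly in their future}.
We then cut the orbit at its first excursion longer than $r$. This separates
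the scales below $r$ from all larger scales, up to a bounded factor
(Proposition \ref{Prop:dec}). The rest is a block argument of the kind used
for strongly mixing processes \cite{CK,Bry}.

Section \ref{Sec:pre} fixes notation and describes the limit process, and
Section \ref{Sec:main} states the results. Section \ref{Sec:tools} collects
auxiliary estimates and Section \ref{Sec:dec} proves the decoupling of scales.
The two main theorems are proved in Sections \ref{Sec:LDP} and \ref{Sec:exp}.
Section \ref{Sec:Thaler} treats Thaler's maps.

\section{Preliminaries}\label{Sec:pre}

Let $T$ be a conservative, ergodic, measure-preserving transformation (CEMPT)
of a $\sigma$-finite space $(X,\mathcal A,\mu)$ with $\mu(X)=\infty$, and let
$\hT$ be its transfer operator. Fix a set $Y$ of finite positive measure and
normalize $\mu$ so that $\mu(Y)=1$. We write $\mu_Y$ for the restriction of
$\mu$ to $Y$, and $\|\cdot\|$ for the norm of $L^\infty(\mu_Y)$. Let
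\[
 \varphi(x)=\min\{k\ge1:T^kx\in Y\},\qquad T_Y=T^\varphi,\qquad
 \varphi_k=\sum_{j<k}\varphi\circ T_Y^j .
\]
The transfer operator of $T_Y$ on $(Y,\mu_Y)$ is denoted by $P$. Thus $P1=1$
and $P^k(u\cdot v\circ T_Y^k)=vP^ku$.

Suppose that $X\setminus Y$ is partitioned into \emph{rays} $A_1,\dots,A_d$,
$d\ge1$. The set $Y$ \emph{dynamically separates} them if
$A_i\cap T^{-1}A_j=\emptyset$ for $i\ne j$. In that case
$\eta_i=(\varphi-1)1_{T^{-1}A_i}$ is the time that an excursion from $Y$
spends in $A_i$. At most one $\eta_i$ is non-zero, $\varphi=1+\sum_i\eta_i$ on
$Y$, and by \cite[(2.3), (6.6)]{ThZw}
\begin{equation}\label{eq:entrance}
 \hT^m1_{A_i\cap\{\varphi=m\}}=P1_{\{\eta_i\ge m\}}\qquad(m\ge1).
\end{equation}
For $t\ge0$ put
\[
 S_t^u(x)=\int_0^tu(T^{[v]}x)\,dv,\quad S_t^A=S_t^{1_A},\quad
 Z_t(x)=\max\{k\le t:T^kx\in Y\},
\]
with $\max\emptyset=0$. As in \cite{Ser24}, a function $H\ge0$ is
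\emph{uniformly sweeping} for $G$ if $G\le K\sum_{k=0}^K\hT^kH$ for some $K$.
We call a probability measure $G\,d\mu$ \emph{admissible} if each of $G$ and
$1_Y$ is uniformly sweeping for the other. For instance, $\mu_Y$ is
admissible.

We use \cite{BGT} for regular variation and \cite{DZ} for large deviations.
Random elements $M_n$ satisfy the \emph{large deviation principle} (LDP) at
speed $\log n$ with rate function $I$ if, for all Borel sets $B$,
\[
 -\inf_{B^\circ}I\le\liminf_{n\to\infty}\frac{\log\nu(M_n\in B)}{\log n}
 \le\limsup_{n\to\infty}\frac{\log\nu(M_n\in B)}{\log n}
 \le-\inf_{\overline B}I .
\]
The rate function is \emph{good} if its sublevel sets are compact. The letter
$C$ denotes positive constants that may change from line to line.

\subsection*{The path space}
Let $\Omega$ consist of all $\omega=(z,\omega^0,\omega^1,\dots,\omega^d)$,
where $z$ is a closed subset of $(0,\infty)$, each $\omega^i$ is a continuous
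non-decreasing function on $[0,\infty)$ with $\omega^i(0)=0$, and
$\omega^1,\dots,\omega^d$ are $1$-Lipschitz. Closed sets carry the Fell
topology, which is compact and metrizable, and functions carry the topology of
locally uniform convergence. Then $\Omega$ is Polish. We give
$\mathcal P(\Omega)$ the weak topology and write $Q\Phi=\int\Phi\,dQ$.

Fix $\alpha\in(0,1)$. Scalings and translations act continuously on $\Omega$
by
\begin{align*}
 \sigma_u\omega&=\big(u^{-1}z,\ u^{-\alpha}\omega^0(u\,\cdot),\
   (u^{-1}\omega^i(u\,\cdot))_{i\ge1}\big) &&(u>0),\\
 \vartheta_h\omega&=\big((z-h)\cap(0,\infty),\
   (\omega^i(h+\cdot)-\omega^i(h))_{i\ge0}\big) &&(h\ge0).
\end{align*}
For $0\le u<v\le\infty$, let $\pi_{u,v}\omega$ consist of $z\cap(u,v)$ and the
increments of all $\omega^i$ between times $u$ and $v$. This is a continuous
map into a Polish space. Put $\cF_{u,v}=\sigma(\pi_{u,v})$. The
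$\sigma$-fields $\cF_{1/b,b}$, $b>1$, generate the Borel sets of $\Omega$.

\subsection*{The limit process}
Let $\beta_1,\dots,\beta_d>0$ have sum one, and put
$c_\alpha=\sin(\pi\alpha)/(\pi\alpha)$. Take independent subordinators
$W^1,\dots,W^d$ with Laplace exponents
$\beta_i\lambda^\alpha/\Gamma(1+\alpha)$. The L\'evy measure of $W^i$ gives
mass $\beta_ic_\alpha y^{-\alpha}$ to $(y,\infty)$. Let $z$ be the closed
range of $\tau=\sum_iW^i$ in $(0,\infty)$, and let $\omega^0$ be the inverse
of $\tau$. Give a gap of $z$ the \emph{label} $i$ if it comes from a jump of
$W^i$. Let $\omega^i(t)$ be the length of the part of $[0,t]$ covered by gaps
with label $i$.

The law $\bP$ of this element of $\Omega$ is invariant under every $\sigma_u$.
It is the joint law of the zero set, local time and occupation times of a skew
Bessel process of dimension $2-2\alpha$ on $d$ rays \cite{BPY}.

We need the following standard facts \cite[Chapter III]{Ber}. The labels are
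independent of $z$ and of each other, with law $(\beta_i)$. Let
$(\gamma_t,\gamma_t^+)$ be the gap containing $t$. Given $\cF_{0,t}$, its
length exceeds $y\ge t-\gamma_t$ with probability $((t-\gamma_t)/y)^\alpha$.
The process starts afresh at time $\gamma_t^+$, and $\gamma_t^+$ has density
\begin{equation}\label{eq:dynkin}
 p(t,y)=\frac{\sin(\pi\alpha)}{\pi}\,\frac{t^\alpha}{y(y-t)^\alpha}
 \qquad(y>t).
\end{equation}

\section{Main results}\label{Sec:main}

\begin{Asmp}\label{Asmp}
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $T$ is a CEMPT, $\mu(X)=\infty$, $\mu(Y)=1$, and $Y$
dynamically separates the rays $A_1,\dots,A_d$, where $d\ge1$.
\item\label{A2} $Y$ is a Darling--Kac set of index $\alpha\in(0,1)$. That is,
for a positive sequence $a(n)$ regularly varying of index $\alpha$,
\[
 \frac1{a(n)}\sum_{k<n}\hT^k1_Y\to1\quad\text{in }L^\infty(\mu_Y).
\]
\item\label{A3} There are $\beta_1,\dots,\beta_d>0$ such that
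\[
 \frac1n\sum_{k<n}\hT^k1_{A_i}\to\beta_i\quad\text{in }L^\infty(\mu_Y).
\]
\end{enumerate}
We also fix a bounded probability density $f$ supported on $Y$ for which the
limit in \ref{A2} holds with $f$ in place of $1_Y$. The basic choice is
$f=1_Y$.
\end{Asmp}

Since $\hT1=1$, we have $\sum_i\beta_i=1$. For $d=1$ condition \ref{A3} is
automatic, and only the classical Darling--Kac hypothesis remains. For
$d\ge2$, it is a dual form of Lamperti's condition \cite{Lam} that the mean
occupation ratios converge. We write $a(r)=a([r])$ for real $r\ge1$.

\subsection{The large deviation principle at process level}

The orbit of $x$, seen at scale $r\ge1$, is the point
\[
 \xi_r(x)=\Big(\{k/r:k\ge1,\ T^kx\in Y\},\ \frac{S^f_{r\cdot}(x)}{a(r)},\
 \frac{S^{A_1}_{r\cdot}(x)}{r},\dots,\frac{S^{A_d}_{r\cdot}(x)}{r}\Big)
 \in\Omega .
\]
Note that $\xi_r\circ T^j=\vartheta_{j/r}\xi_r$. Define the logarithmic
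empirical measure
\[
 M_n(x)=\frac1{\log n}\int_1^n\delta_{\xi_r(x)}\,\frac{dr}r
 \in\mathcal P(\Omega).
\]
Let $\Ent_b(Q)$ be the relative entropy of $Q$ with respect to $\bP$ on
$\cF_{1,b}$. Set
\begin{equation}\label{eq:I}
 I(Q)=\begin{cases}
 \displaystyle\lim_{b\to\infty}\frac{\Ent_b(Q)}{\log b},
   &\text{if $Q$ is invariant under every $\sigma_u$,}\\[6pt]
 \infty,&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{Thm}\label{Thm:LDP}
Let Assumption \ref{Asmp} hold. Under every admissible initial distribution,
$M_n$ satisfies the LDP in $\mathcal P(\Omega)$ at speed $\log n$ with rate
function $I$. The limit in \eqref{eq:I} exists, and $I$ is good, convex, and
vanishes only at $\bP$. Moreover $M_n\to\bP$ $\mu$-a.e.
\end{Thm}

Section \ref{Sec:LDP} contains the proof. The rate function depends on the
system only through $\alpha$ and $(\beta_i)$. In particular it is insensitive
to the slowly varying part of $a$ and to the speed of convergence in \ref{A2}
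and \ref{A3}. Contraction along $\omega\mapsto(\omega^i(1))_{i\ge0}$ gives an
LDP for the almost sure versions of the Darling--Kac and Lamperti laws.

\begin{Rem}[Comparison to single-scale estimates]\label{Rem:single}
Let $e_i\in\Omega$ be the path that stays in the $i$th ray: $z=\emptyset$,
$\omega^i(t)=t$, and the other coordinates vanish. By \eqref{eq:dynkin},
$\Ent_b(\delta_{e_i})=\alpha\log b+O(1)$, so $I(\delta_{e_i})=\alpha$. This is
the exponent in the estimates of order $c(n)^\alpha\ell(n)/\ell(c(n)n)$ in
\cite{Ser24}. Theorem \ref{Thm:LDP} gives the exponent for every other
scale-invariant behaviour as well. It is a statement on the logarithmic scale,
and does not recover the constants found in \cite{Ser24}.
\end{Rem}

\begin{Rem}
Some condition on the initial distribution is necessary. The sets
$\{\varphi=m\}\setminus Y$ all have positive measure, so there is $\nu\ll\mu$
with $\nu(\{\varphi>n^2\}\setminus Y)=n^{-o(1)}$. On this event $M_n$ is close
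to some $\delta_{e_i}$, and the upper bound fails. The cases
$\alpha\in\{0,1\}$ and $\beta_i=0$ are not treated here.
\end{Rem}

\subsection{Explicit rate functions}

The next formula involves the quantities of all three distributional limit
theorems.

\begin{Thm}\label{Thm:exp}
Let Assumption \ref{Asmp} hold. Let $\theta_0\in\bR$, let
$\theta_1,\dots,\theta_d:[0,1]\to\bR$ be Lipschitz functions, and put
\[
 \Sigma_n=\sum_{k=1}^n\frac1k\bigg\{\theta_0\frac{S_k^f}{a(k)}
 +\sum_{i=1}^d(1_{A_i}\circ T^k)\,\theta_i\Big(\frac{Z_k}k\Big)\bigg\}.
\]
Then $\int e^{\Sigma_n}d\nu=n^{\Lambda+o(1)}$ for every admissible $\nu$,
where $\Lambda$ is the unique number greater than
$\max_{i\ge1}\theta_i(0)-\alpha$ that satisfies
\begin{equation}\label{eq:Lambda}
 \frac{\alpha\sin(\pi\alpha)}{\pi}\sum_{i=1}^d\beta_i\int_0^1
 \bigg(1-y^\Lambda\exp\int_y^1\frac{\theta_i(w)}w\,dw\bigg)
 \frac{y^{\alpha-1}\,dy}{(1-y)^{1+\alpha}}=\theta_0 .
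\end{equation}
\end{Thm}

We prove this in Section \ref{Sec:exp}. The left-hand side of
\eqref{eq:Lambda} increases continuously and strictly from $-\infty$ to
$\infty$ on the stated range, so $\Lambda$ is well defined. Put
\[
 \psi(u)=\frac{\Gamma(u+\alpha)}{\Gamma(\alpha)\Gamma(u)}
 \qquad(u>-\alpha),\qquad \psi(0)=0 .
\]

\begin{Cor}\label{Cor:J}
Let Assumption \ref{Asmp} hold. Under every admissible $\nu$, the vector
\[
 \frac1{\log n}\sum_{k=1}^n\frac1k
 \bigg(\frac{S_k^f}{a(k)},\ 1_{A_1}\circ T^k,\dots,1_{A_d}\circ T^k\bigg)
\]
satisfies the LDP in $\bR^{d+1}$ at speed $\log n$. Its rate function is good
and equals
\[
 J(y)=\sum_{i=1}^d\ \sup_{u>-\alpha}\{\beta_iy_0\psi(u)-y_iu\}
 \qquad\text{if }y_1+\dots+y_d=1,
\]
and $J(y)=\infty$ otherwise. The first coordinate alone has rate function
$t\mapsto\sup_u\{t\psi(u)-u\}$. The last $d$ coordinates have rate function
\[
 J_*(y)=\sup\Big\{-\sum_iy_iu_i:\ u_i>-\alpha,\
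 \sum_i\beta_i\psi(u_i)=0\Big\}
\]
on the hyperplane $\sum_iy_i=1$, and $\infty$ off it.
\end{Cor}

\begin{proof}[Proof of Corollary \ref{Cor:J} by using Theorem \ref{Thm:exp}]
Integration by parts and the beta integral give
\[
 \frac{\alpha\sin(\pi\alpha)}{\pi}\int_0^1
 \frac{(1-y^u)y^{\alpha-1}}{(1-y)^{1+\alpha}}\,dy=\psi(u).
\]
Hence $\psi$ is smooth with $\psi'>0$. For constant $\theta_i$, equation
\eqref{eq:Lambda} becomes $\sum_i\beta_i\psi(\Lambda-\theta_i)=\theta_0$. So
$\Lambda$ is finite and smooth on $\bR^{d+1}$, and the G\"artner--Ellis
theorem applies. To compute the Legendre transform, use the free parameters
$\Lambda\in\bR$ and $u_i=\Lambda-\theta_i>-\alpha$. Then
\[
 \theta\cdot y-\Lambda=\sum_{i\ge1}\{\beta_iy_0\psi(u_i)-y_iu_i\}
 +\Lambda\Big(\sum_{i\ge1}y_i-1\Big),
\]
which gives $J$. The two marginals are obtained in the same way, by setting
$\theta_1=\dots=\theta_d=0$ or $\theta_0=0$.
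\end{proof}

\section{Analytical tools}\label{Sec:tools}

For $s>0$ define positive operators on $L^\infty(\mu_Y)$ by
\[
 R_su=P(e^{-s\varphi}u),\qquad U_s=\sum_{k\ge0}R_s^k,
\]
and put $\hat a(s)=\Gamma(1+\alpha)a(1/s)$. Decomposing orbits at their visits
to $Y$ and using \eqref{eq:entrance}, we have on $Y$
\[
 U_su=\sum_{n\ge0}e^{-sn}\hT^nu,\qquad
 U_sP(1-e^{-s\eta_i})=(e^s-1)\sum_{n\ge1}e^{-sn}\hT^n1_{A_i}.
\]
Karamata's theorem holds for non-negative functions with convergence in
$L^\infty$, with the same proof by polynomial approximation. Thus, given
\ref{A1}, the rest of Assumption \ref{Asmp} is equivalent to
\begin{equation}\label{eq:abel}
 \frac{U_s1}{\hat a(s)}\to1,\qquad\frac{U_sf}{\hat a(s)}\to1,\qquad
 U_sP(1-e^{-s\eta_i})\to\beta_i
\end{equation}
in $L^\infty(\mu_Y)$ as $s\to0+$. The first lemma is used to check this in
examples.

\begin{Lem}\label{Lem:crit}
Assume \ref{A1}. Suppose that $a(n)\mu_Y(\eta_i>n)\to c_\alpha\beta_i$, where
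$a$ is regularly varying of index $\alpha\in(0,1)$, $\beta_i>0$ and
$\sum_i\beta_i=1$. Put $c_i(s)=\int_Y(1-e^{-s\eta_i})\,d\mu$ and
$H_s^i=P(1-e^{-s\eta_i})/c_i(s)$. Let $f$ be a bounded probability density on
$Y$. Then Assumption \ref{Asmp} holds provided that
\begin{equation}\label{eq:ratio}
 \|U_sH/U_s1-1\|\to0\quad(s\to0+)\qquad\text{for $H=f$ and for $H=H_s^i$.}
\end{equation}
Condition \eqref{eq:ratio} is satisfied if the family
$\{f\}\cup\{H_s^i\}_{s\le1,\,i\le d}$ is bounded in $L^\infty(\mu_Y)$ and
$\|N^{-1}\sum_{j<N}P^jH-1\|\to0$ uniformly over $H$ in this family.
\end{Lem}

\begin{proof}
Karamata's theorem gives $c_i(s)\sim\beta_i/\hat a(s)$. We have
$U_s(1-R_s1)=1$ and
\[
 1-R_s1=1-e^{-s}+e^{-s}\sum_ic_i(s)H_s^i .
\]
Apply $U_s$ to the last identity. Under \eqref{eq:ratio} we get
$1=(1+o(1))U_s1/\hat a(s)$, and \eqref{eq:abel} follows.

For the last assertion, boundedness gives $\|1-R_s1\|\to0$. Hence
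$U_s1\ge1/\|1-R_s1\|\to\infty$. Also
$U_s(u-Pu)=u-U_sP((1-e^{-s\varphi})u)$, so $\|U_s(u-Pu)\|\le2\|u\|$. Therefore
\[
 |U_sH-U_s1|\le2N\|H\|+\Big\|\frac1N\sum_{j<N}P^jH-1\Big\|\,U_s1 .
\]
Divide by $U_s1$, let $s\to0+$, and then let $N\to\infty$.
\end{proof}

From here to the end of Section \ref{Sec:exp}, Assumption \ref{Asmp} is in
force. For $l\ge0$ and $\delta>0$ put
\[
 L_l(\delta)=\frac1{a(2^l)}\max_E\sum_{k\in E}1_Y\circ T^k,\qquad L_l=L_l(1),
\]
where $E$ runs over the sets of integers in $[2^l,2^{l+1})$ of diameter at
most $\delta2^l$.

\begin{Lem}\label{Lem:mom}
There is a constant $C$ with the following property. For each $\theta>0$ there
are $\lambda$ and $l_0$ such that, for all $\delta\in(0,1]$ and all finite
sets $\mathcal J$ of integers $l\ge l_0$,
\[
 \int_Y\exp\Big(\theta\sum_{l\in\mathcal J}L_l(\delta)\Big)d\mu
 \le(1+C\theta e^{\lambda\delta})^{|\mathcal J|}.
\]
\end{Lem}

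\begin{proof}
For non-negative weights $w_j$, repeated use of duality gives
\begin{equation}\label{eq:kac}
 \int_Y\ \sum_{0=k_0<k_1<\dots<k_p}\ \prod_{j=1}^p
 w_j(k_j-k_{j-1})\,1_Y\circ T^{k_j}\,d\mu
 \le\prod_{j=1}^p\Big\|\sum_{k\ge1}w_j(k)\hT^k1_Y\Big\|.
\end{equation}
Put $x_l=\exp(\theta/a(2^l))-1\sim\theta/a(2^l)$. The binomial theorem yields
\[
 e^{\theta L_l(\delta)}\le1+e^{\lambda\delta}\sum_{E}x_l^{|E|}\,
 e^{-\lambda2^{-l}\operatorname{diam}E}\prod_{k\in E}1_Y\circ T^k,
\]
where $E$ now runs over all non-empty sets of integers in $[2^l,2^{l+1})$.
Multiply over $l\in\mathcal J$, expand, and apply \eqref{eq:kac}. For the
first time in block $l$ use the weight $1_{\{k\le2^{l+1}\}}$, and for the
other times in that block use $e^{-\lambda2^{-l}k}$. The integral is then at
most
\[
 \prod_{l\in\mathcal J}\Big(1+e^{\lambda\delta}x_l\,Ca(2^l)
 \sum_{p\ge0}\big(x_l\|U_{\lambda2^{-l}}1\|\big)^p\Big).
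\]
By \eqref{eq:abel},
$x_l\|U_{\lambda2^{-l}}1\|\to\theta\Gamma(1+\alpha)\lambda^{-\alpha}$. Choose
$\lambda$ so that this limit is less than $1/2$, and then choose $l_0$.
\end{proof}

For a sequence of functions $V_n$ write
\[
 \cE(V_n)=\limsup_{n\to\infty}\frac1{\log n}\log\int_Ye^{V_n}d\mu .
\]
Let $w_{v,\delta}(\omega)=\sup_{t\le v}(\omega^0(t+\delta)-\omega^0(t))$.

\begin{Lem}\label{Lem:tight}
For all $\theta>0$ and $v\ge1$ the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\cE(\theta\log n\cdot M_nw_{v,\delta})\to0$ as $\delta\to0+$.
\item $\cE(\theta\log n\cdot M_n[(\omega^0(1)-R)^+])$ is finite for $R\ge0$
and tends to $0$ as $R\to\infty$.
\item If $|V_n|\le C+CS_n^Y/a(n)+\sum_{k=1}^n\eps_k1_Y\circ T^k/a(k)$ with
constants $\eps_k\to0$, then $\cE(\theta|V_n|)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $\cE_{\theta,\delta}=\cE(\theta\sum_{2^l\le(v+1)n}L_l(\delta))$. Each
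$L_l$ is bounded, so Lemma \ref{Lem:mom} gives
$\cE_{\theta,\delta}\le2\log(1+C\theta e^{\lambda(\theta)\delta})$. By
Jensen's inequality, $\cE_{\theta,\delta}\le\cE_{m\theta,\delta}/m$ for
$m\ge1$. Letting $\delta\to0+$ and then $m\to\infty$ proves the first of the
limits
\begin{equation}\label{eq:small}
 \lim_{\delta\to0+}\cE_{\theta,\delta}=0,\qquad
 \lim_{\theta\to0+}\cE_{\theta,1}=0 .
\end{equation}
The second follows from $\cE_{\theta,1}\le\theta\cE_{1,1}$ for $\theta\le1$.
We also use $f\le\|f\|1_Y$ and Potter's bound
$a(2^l)/a(r)\le C(2^l/r)^{\alpha/2}$ for $2^l\le(v+1)r$.

(1) For $\delta\le1$,
\[
 w_{v,\delta}(\xi_r)\le\frac C{a(r)}
 +C\sum_{2^l\le(v+1)r}(2^l/r)^{\alpha/2}L_l(\delta r2^{-l}).
\]
Integrate with respect to $dr/r$, splitting the $l$th term at
$r=2^l\delta^{-1/2}$. This gives
\[
 \log n\cdot M_nw_{v,\delta}\le C+C\sum_{2^l\le(v+1)n}
 \big(L_l(\sqrt\delta)+\delta^{\alpha/4}L_l\big).
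\]
Now use \eqref{eq:small} and the Cauchy--Schwarz inequality.

(2) In the same way,
\begin{equation}\label{eq:geom}
 \frac{S_r^Y}{a(r)}\le C+C\sum_{2^l\le r}(2^l/r)^{\alpha/2}L_l .
\end{equation}
After integration this proves finiteness. The weights in \eqref{eq:geom} have
bounded sum, so for large $R$
\[
 \log n\cdot M_n[(\omega^0(1)-R)^+]\le C\sum_{2^l\le n}(L_l-R')^+,
\]
where $R'\to\infty$ as $R\to\infty$. Use
$e^{\theta(L_l-R')^+}\le1+e^{-\theta R'}e^{\theta L_l}$, expand the product
over $l\ge l_0$, and apply Lemma \ref{Lem:mom} to each term. We obtain
\[
 \cE\Big(\theta\sum_{2^l\le n}(L_l-R')^+\Big)
 \le2\log\big(1+e^{-\theta R'}(1+C\theta e^\lambda)\big),
\]
which tends to $0$ for every $\theta$.

(3) By \eqref{eq:geom}, for every $\eps>0$ there is $m$ such that
\[
 |V_n|\le m+\eps\sum_{2^l\le n}L_l+C\sum_{n/m\le2^l\le n}L_l .
\]
The last sum has exponential moments of all orders that are bounded in $n$, by
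Lemma \ref{Lem:mom}. The middle sum is handled by \eqref{eq:small}.
\end{proof}

\begin{Lem}\label{Lem:psi}
There is $C_0\ge1$ such that
\[
 C_0^{-1}\bE F\,\bE G\le\bE[FG]\le C_0\,\bE F\,\bE G
\]
whenever $F\ge0$ is $\cF_{0,1}$-measurable and $G\ge0$ is
$\cF_{2,\infty}$-measurable. In particular $\bP$ is ergodic for the scaling
flow.
\end{Lem}

\begin{proof}
By regeneration it suffices to compare the conditional law, given $\cF_{0,1}$,
of the pair $(\gamma_2^+,\text{label at time }2)$ with its unconditional
density $\beta_ip(2,y)$. Let $A=1-\gamma_1\le1$, and let $j$ be the label at
time $1$. Then $\gamma_1^+$ has conditional density
$k(u)=\alpha A^\alpha(u-1+A)^{-1-\alpha}$ on $(1,\infty)$. So the pair has
conditional density
\[
 1_{\{i=j\}}k(y)+\beta_i\int_1^2k(u)\,p(2-u,y-u)\,du\qquad(y>2).
\]
We have $k(u)\le(u-1)^{-1-\alpha}$, whence $k(y)\le Cp(2,y)$ for $y>2$.
Moreover
\[
 (1-u/2)^\alpha\le\frac{p(2-u,y-u)}{p(2,y)}\le(1-u/2)^{\alpha-1}.
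\]
Finally $k$ is uniformly bounded on $[3/2,2]$, and
$1-(2/3)^\alpha\le\int_1^{3/2}k\le1$. Both inequalities follow.

By scaling and approximation, the lower bound gives
$\liminf_{u\to\infty}\bP(E\cap\sigma_u^{-1}E')\ge C_0^{-1}\bP(E)\bP(E')$ for
all Borel sets $E,E'$. This implies ergodicity.
\end{proof}

\section{Decoupling of scales}\label{Sec:dec}

We first convert Assumption \ref{Asmp} into limits for the induced map.

\begin{Lem}\label{Lem:first}
Let $\lambda>0$, $r\to\infty$ and $k/a(r)\to l\in[0,\infty)$. Then, in
$L^\infty(\mu_Y)$,
\begin{gather*}
 \sum_{j=1}^kP^j(1-e^{-\lambda\varphi/r})
   \to\frac{l\lambda^\alpha}{\Gamma(1+\alpha)},\qquad
 \sum_{j=1}^kP^j(1-e^{-\lambda\eta_i/r})
   \to\frac{\beta_il\lambda^\alpha}{\Gamma(1+\alpha)},\\
 \frac1{a(r)}\sum_{j=1}^kP^jf\to l .
\end{gather*}
\end{Lem}

\begin{proof}
Let $s=\lambda/r$, so that $k/\hat a(s)\to l\lambda^\alpha/\Gamma(1+\alpha)$.
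If $v=U_su$, then $u=v-Pv+P((1-e^{-s\varphi})v)$. Summing the iterates under
$P$ gives
\begin{equation}\label{eq:resolvent}
 \sum_{j=0}^{k-1}P^ju=v-P^kv+\sum_{j=1}^kP^j\big((1-e^{-s\varphi})v\big).
\end{equation}
Take $u=1$. Then $v=(1+o(1))\hat a(s)$ uniformly, so
$v-P^kv=o(\hat a(s))$, and \eqref{eq:resolvent} gives the first limit. The
other two follow from the first by taking $u=P(1-e^{-s\eta_i})$ and $u=f$ in
\eqref{eq:resolvent} and using \eqref{eq:abel}.
\end{proof}

For a bounded function $\chi\ge0$, induction on $p$ gives the
Khas'minskii-type bound
\begin{equation}\label{eq:khas}
 P^k\bigg(\sum_{0\le j_1<\dots<j_p<k}\ \prod_{m=1}^p\chi\circ T_Y^{j_m}\bigg)
 \le\Big\|\sum_{j=1}^kP^j\chi\Big\|^p .
\end{equation}
Put $\mathbf X_r=(f/a(r),\eta_1/r,\dots,\eta_d/r)$. No regularity of the
densities $H_r$ is required in the next lemma.

\begin{Lem}[Invariance principle given the future]\label{Lem:FCLT}
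Let $r\to\infty$ and $k/a(r)\to l\in(0,\infty)$, and let $H_r$ be arbitrary
probability densities on $Y$. Under the probability measures
$(H_r\circ T_Y^k)\,d\mu_Y$,
\[
 \bigg(\sum_{j<[tk]}\mathbf X_r\circ T_Y^j\bigg)_{0\le t\le1}
 \Longrightarrow\big(lt,W^1(lt),\dots,W^d(lt)\big)_{0\le t\le1}
\]
in the Skorokhod $J_1$ topology.
\end{Lem}

\begin{proof}
For $\boldsymbol\lambda\in[0,\infty)^{d+1}$ put
\[
 \chi=1-e^{-\boldsymbol\lambda\cdot\mathbf X_r},\qquad
 \mathcal Ru=P((1-\chi)u),\qquad
 \phi=\lambda_0+\sum_{i\ge1}\frac{\beta_i\lambda_i^\alpha}{\Gamma(1+\alpha)}.
\]
At most one $\eta_i$ is non-zero, so uniformly on $Y$
\[
 \chi=(1+o(1))\Big(\frac{\lambda_0f}{a(r)}
 +\sum_{i\ge1}(1-e^{-\lambda_i\eta_i/r})\Big).
\]
If $m/a(r)\to l'\ge0$, then $\sum_{j=1}^mP^j\chi\to l'\phi$ uniformly by Lemma
\ref{Lem:first}. Now $\mathcal R^m1=P^m\prod_{j<m}(1-\chi\circ T_Y^j)$.
Bonferroni's inequalities and \eqref{eq:khas} give
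\[
 \limsup\|\mathcal R^m1-(1-l'\phi)\|\le(l'\phi)^2 .
\]
Split $m$ into $N$ nearly equal parts, use the positivity of $\mathcal R$, and
let $N\to\infty$. We get
\begin{equation}\label{eq:laplace}
 \|\mathcal R^m1-e^{-l'\phi}\|\to0 .
\end{equation}
The joint Laplace transform of finitely many consecutive increments is the
integral against $H_r$ of a product of such operators applied to $1$. So the
finite-dimensional distributions converge.

For tightness, reverse time. The sums
$\sum_{j=k-m}^{k-1}\mathbf X_r\circ T_Y^j$, $0\le m\le k$, are adapted to the
filtration $\mathcal G_m=T_Y^{-(k-m)}\mathcal A$. The density
$H_r\circ T_Y^k$ is $\mathcal G_0$-measurable. Hence, given $\mathcal G_m$,
the sum of the next $m'\le k-m$ terms has Laplace transform
$(\mathcal R^{m'}1)\circ T_Y^{k-m}$. If $m'=o(k)$, this tends to $1$ uniformly
by \eqref{eq:laplace}. The bound is uniform in $m$, so it holds at stopping
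times too. By Aldous's criterion \cite{Ald} the reversed sums are tight. The
limit process has no jump at $0$ or $1$, and its law is invariant under
reversal of increments. Reversing time again proves the lemma.
\end{proof}

Let $\kappa=\kappa_r=\min\{k\ge0:\varphi\circ T_Y^k>r\}$ be the index of the
first excursion longer than $r$.

\begin{Lem}\label{Lem:kappa}
There are $\eps,c,C>0$ such that, for all large $r$ and all $k\ge0$,
\[
 p_k(\eps):=\big\|P^k\big(e^{\eps\varphi_k/r}1_{\{\kappa\ge k\}}\big)\big\|
 \le Ce^{-ck/a(r)} .
\]
\end{Lem}

\begin{proof}
Put $m=[a(r)]$. For $\eps,y\in[0,1]$ we have
$e^{\eps y}\le1+3\eps(1-e^{-y})$. For large $r$, Lemma \ref{Lem:first} gives
$\|\sum_{j=1}^mP^j(1-e^{-\varphi/r})\|\le2$. Expanding the product and using
\eqref{eq:khas}, we find $p_k(\eps)\le(1-6\eps)^{-1}$ for $k\le m$ and
$\eps<1/6$.

The largest jump is a continuous functional in the $J_1$ topology. Since the
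densities in Lemma \ref{Lem:FCLT} are arbitrary, that lemma gives
$p_m(0)\to e^{-c_\alpha}<1$. By the Cauchy--Schwarz inequality,
$p_m(\eps)^2\le p_m(2\eps)p_m(0)$. So for small $\eps$, $p_m(\eps)$ stays
below a constant less than $1$. Finally $p_k(\eps)$ is submultiplicative in
$k$.
\end{proof}

Call a bounded measurable function $G:X\to(0,\infty)$
\emph{$(K,r)$-tempered} if
\[
 |\log G\circ T^j-\log G|\le K\log(2+j/r)\qquad\text{for all }j\ge0 .
\]
Such a function may depend on the entire orbit.

\begin{Prop}[Decoupling]\label{Prop:dec}
For every $K\ge0$ there is $C_K\ge1$ with the following property. Let
$F_r,F:\Omega\to(0,\infty)$ be uniformly bounded and
$\cF_{0,1/2}$-measurable. Suppose that $F_r(\omega_r)\to F(\omega)$ whenever
$r\to\infty$ and $\omega_r\to\omega$. Then there is $r_0$ such that, for all
$r\ge r_0$ and all $(K,r)$-tempered $G$,
\[
 C_K^{-1}\,\bE F\int_YG\,d\mu\le\int_YF_r(\xi_r)\,G\,d\mu
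 \le C_K\,\bE F\int_YG\,d\mu .
\]
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:kappa}, $\kappa<\infty$ a.e. For $q=\pm K$ put
\[
 \Xi_q=\int_YF_r(\xi_r)\,(2+\varphi_\kappa/r)^q\,G\circ T_Y^\kappa\,d\mu .
\]
Since $G$ is tempered,
\begin{equation}\label{eq:sandwich}
 \Xi_{-K}\le\int_YF_r(\xi_r)G\,d\mu\le\Xi_K .
\end{equation}
Let $B_i=Y\cap\{\varphi>r\}\cap T^{-1}A_i$ and $m_i=\int_{B_i}G\,d\mu$.
Indices with $m_i=0$ can be ignored. Let $\xi_r^{k,i}$ be the path that
follows $\xi_r$ up to and including the $k$th return to $Y$, and afterwards
stays in $A_i$. On $T_Y^{-k}B_i$ the two paths agree on $[0,1/2]$. Hence
$\Xi_q=\sum_im_i\sum_{k\ge0}\Xi_q^{k,i}$, where
\[
 \Xi_q^{k,i}=\int_YF_r(\xi_r^{k,i})\,(2+\varphi_k/r)^q\,1_{\{\kappa\ge k\}}\,
 \Big(\frac{G1_{B_i}}{m_i}\Big)\circ T_Y^k\,d\mu .
\]

\emph{Step 1: the limit of $\Xi_q$.}
Take any sequence $r\to\infty$, any choice $G=G_r$, and $k=[la(r)]$ with
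$l>0$. Apply Lemma \ref{Lem:FCLT} with $H_r=G1_{B_i}/m_i$. Let $\zeta$ be the
time of the first jump of $\tau$ larger than $1$. Let $\omega_{l,i}$ be the
limit path run up to time $\tau(l)$ and then continued in the $i$th ray. We
claim that
\[
 \big(\xi_r^{k,i},\ \varphi_k/r,\ 1_{\{\kappa\ge k\}}\big)\Longrightarrow
 \big(\omega_{l,i},\ \tau(l),\ 1_{\{l<\zeta\}}\big).
\]
Indeed, use Skorokhod's representation and note that $k/r\to0$. Convergence in
$J_1$ implies convergence of the terminal values, of the largest jumps, and of
the ranges in the Hausdorff distance. Each gap of the limit is approximated by
an excursion with the same label. So the occupation time coordinates converge
at the points of all gaps and at all times after $\tau(l)$. These times are
dense, the functions are monotone, and their limits are continuous. Hence the
convergence is locally uniform, which proves the claim.

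Lemma \ref{Lem:kappa} supplies uniform integrability, and also the bound
$\Xi_q^{k,i}\le Ce^{-ck/a(r)}$. By dominated convergence in $l$,
\[
 \frac1{a(r)}\sum_{k\ge0}\Xi_q^{k,i}\to
 \int_0^\infty\bE\big[F(\omega_{l,i})(2+\tau(l))^q;\ l<\zeta\big]\,dl .
\]
The convergence is uniform in $G$, because the choice of $G_r$ was arbitrary.
Let $\gamma$ and $\iota$ be the left endpoint and the label of the first gap
longer than $1$. By the compensation formula, the last integral equals
\begin{equation}\label{eq:comp}
 (c_\alpha\beta_i)^{-1}\,\bE\big[F\,(2+\gamma)^q;\ \iota=i\big].
\end{equation}

\emph{Step 2: \eqref{eq:comp} is comparable to $\bE F$.}
The variable $\gamma$ has moments of all orders. Indeed, it is the value at an
independent exponential time of a subordinator with bounded jumps. Condition
on $\cF_{0,1/2}$. The gap containing $1/2$ has age at most $1/2$, so its
length is at most $1$ with conditional probability at least $1-2^{-\alpha}$.

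If the length is at most $1$, then $\gamma_{1/2}^+\le3/2$ and
$(\gamma,\iota)=(\gamma_{1/2}^++\gamma',\iota')$, where $(\gamma',\iota')$ is
an independent copy of $(\gamma,\iota)$. Otherwise $\gamma\le1/2$. Therefore
$\bE[(2+\gamma)^q1_{\{\iota=i\}}\mid\cF_{0,1/2}]$ lies between two positive
constants that depend only on $K$, $\alpha$ and $(\beta_i)$.

\emph{Step 3.}
By \eqref{eq:sandwich} and the two steps, for large $r$ the ratio
\[
 \int_YF_r(\xi_r)G\,d\mu\ \Big/\ \Big(\bE F\cdot a(r)\sum_im_i\Big)
\]
lies between two positive constants that do not depend on $F$ or $G$. The same
holds for $F_r=F=1$. Dividing one ratio by the other proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{Thm:LDP}}\label{Sec:LDP}

Let $\cD$ be the vector space of bounded continuous functions $\Phi$ on
$\Omega$ that are $\cF_{u,v}$-measurable for some $0<u<v<\infty$ and satisfy
$|\Phi\circ\vartheta_h-\Phi|\le Ch$ for all $h\ge0$. It is invariant under
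composition with each $\sigma_u$. If $\phi$ is bounded and continuous, then
\begin{equation}\label{eq:smooth}
 \frac1\eps\int_0^\eps\phi\circ\pi_{u,v}\circ\vartheta_h\,dh
\end{equation}
belongs to $\cD$ and is $\cF_{u,v+\eps}$-measurable. It tends to
$\phi\circ\pi_{u,v}$ boundedly and pointwise as $\eps\to0+$. Hence $\cD$
separates probability measures on $\Omega$. Put
\[
 N_b(\omega)=\frac1{\log b}\int_1^b\delta_{\sigma_t\omega}\,\frac{dt}t .
\]

\begin{Lem}\label{Lem:blocks}
Let $\Phi\in\cD^p$ and $L>0$. There is a constant $C=C(\Phi,L)$ with the
following property. Let $b\ge2$, and let $g_0,g_1,\dots$ be taken from a
finite set of $L$-Lipschitz functions on $\bR^p$. Put
$V_k=(\log b)^{-1}\int_{b^k}^{b^{k+1}}\Phi(\xi_t)\,dt/t$. Then
\[
 \limsup_{m\to\infty}\frac1m\bigg|\log\int_Y\prod_{k<m}b^{g_k(V_k)}\,d\mu
 -\sum_{k<m}\log\bE\,b^{g_k(N_b\Phi)}\bigg|\le C .
\]
\end{Lem}

\begin{proof}
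Let $\Phi$ be $\cF_{0,v}$-measurable, with $v\ge1$. Put
$G_k=\prod_{k\le k'<m}b^{g_{k'}(V_{k'})}$ and $r=2vb^{k+1}$. Since
$\xi_t\circ T^j=\vartheta_{j/t}\xi_t$,
\[
 |\log G_{k+1}\circ T^j-\log G_{k+1}|
 \le C\int_{b^{k+1}}^\infty\min(1,j/t)\,\frac{dt}t\le K\log(2+j/r),
\]
where $K$ depends only on $\Phi$ and $L$. So $G_{k+1}$ is $(K,r)$-tempered.

Let $\sigma_{t,r}$ be defined like $\sigma_t$, with $a(r)/a(tr)$ in place of
$t^{-\alpha}$. Then $\xi_{tr}=\sigma_{t,r}\xi_r$. For each $g$ in our finite
set put
\[
 F_r(\omega)=\exp\bigg\{\log b\cdot g\bigg(\frac1{\log b}
 \int_{1/(2vb)}^{1/(2v)}\Phi(\sigma_{t,r}\omega)\,\frac{dt}t\bigg)\bigg\},
\]
and define $F$ by the same formula with $\sigma_t$. By regular variation these
functions satisfy the hypotheses of Proposition \ref{Prop:dec}. By scale
invariance $\bE F=\bE\,b^{g(N_b\Phi)}$. For $g=g_k$ we have
$G_k=F_r(\xi_r)G_{k+1}$. Consequently there is $k_0$, independent of $m$, such
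that
\[
 C_K^{-1}\le\frac{\int_YG_k\,d\mu}
 {\bE\,b^{g_k(N_b\Phi)}\int_YG_{k+1}\,d\mu}\le C_K\qquad(k_0\le k<m).
\]
Multiply these inequalities. The first $k_0$ blocks contribute a bounded
factor, so the lemma holds with $C=\log C_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:LDP}]
In Steps 1--4 the initial distribution is $\mu_Y$.

\emph{Step 1: exponential tightness.}
Fix $L>0$. By Lemma \ref{Lem:tight}(1) and Chebyshev's inequality, for each
$m\in\bN$ there is $\delta_m>0$ such that
\[
 \mu_Y(M_nw_{m,\delta_m}>1/m)\le n^{-L-m}
\]
for all large $n$. Since $w_{m,\delta}(\xi_r)\le\|f\|\delta r/a(r)$, we can
decrease $\delta_m$ so that this holds for all $n\ge2$. The set
\[
 \cK_L=\{Q:Qw_{m,\delta_m}\le1/m\text{ for all }m\}
\]
is closed. It is tight by the Arzel\`a--Ascoli theorem, because all
coordinates other than $\omega^0$ range over compact sets. Thus $\cK_L$ is
compact and $\mu_Y(M_n\notin\cK_L)\le n^{-L}$.

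\emph{Step 2: the upper bound.}
For $b^m\le n<b^{m+1}$ we have
\begin{equation}\label{eq:interp}
 M_n\Phi=\frac1m\sum_{k<m}V_k+O(1/m).
\end{equation}
Apply Lemma \ref{Lem:blocks} with $p=1$ and $g_k(y)=y$, and let $b\to\infty$.
It follows that, for $\Phi\in\cD$, the limits
\[
 \cL(\Phi):=\lim_{n\to\infty}\frac{\log\int_Yn^{M_n\Phi}d\mu}{\log n}
 =\lim_{b\to\infty}\frac{\log\bE\,b^{N_b\Phi}}{\log b}
\]
exist and are equal. Put $\cL^*(Q)=\sup_{\Phi\in\cD}\{Q\Phi-\cL(\Phi)\}$. This
function is convex and lower semicontinuous. Chebyshev's inequality and a
finite covering give the upper bound with rate $\cL^*$ for compact sets. Step
1 extends it to closed sets.

\emph{Step 3: $\cL^*=I$.}
For $\Phi\in\cD$ and $t>0$, every multiple of $\Phi\circ\sigma_t-\Phi$ has
$\cL=0$. So $\cL^*(Q)=\infty$ unless $Q$ is scale invariant. Let $Q$ be scale
invariant.

If $\Phi\in\cD$ is $\cF_{u,v}$-measurable, then $N_b\Phi$ is
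$\cF_{u,vb}$-measurable. By invariance, the relative entropy of $Q$ on this
$\sigma$-field is $\Ent_{vb/u}(Q)$. The entropy inequality gives
\[
 Q\Phi\cdot\log b\le\Ent_{vb/u}(Q)+\log\bE\,b^{N_b\Phi}.
\]
Hence $\cL^*(Q)\le\liminf_{b\to\infty}\Ent_b(Q)/\log b$.

Conversely, let $\Psi\in\cD$ be $\cF_{1,2b}$-measurable. Put $B=4b$ and
$\Phi=\Psi/\log B$. Then
\[
 \log(B^m)\,N_{B^m}\Phi=\frac1{\log B}\int_1^B
 \sum_{k<m}\Psi\circ\sigma_{tB^k}\,\frac{dt}t .
\]
The function $\Psi\circ\sigma_{B^k}$ is $\cF_{B^k,B^{k+1}/2}$-measurable.
Jensen's inequality, scale invariance and Lemma \ref{Lem:psi} give
\[
 \bE\,(B^m)^{N_{B^m}\Phi}\le\bE\prod_{k<m}e^{\Psi\circ\sigma_{B^k}}
 \le(C_0\bE e^\Psi)^m .
\]
Thus $\cL^*(Q)\log B\ge Q\Psi-\log\bE e^\Psi-\log C_0$. Take $\Psi$ of the
form \eqref{eq:smooth} with $(u,v)=(1,b)$, let $\eps\to0+$, and take the
supremum over $\phi$. The variational formula for relative entropy
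\cite[Lemma 6.2.13]{DZ} yields
\begin{equation}\label{eq:ent}
 \Ent_b(Q)\le\cL^*(Q)\log(4b)+\log C_0 .
\end{equation}
So the limit in \eqref{eq:I} exists and equals $\cL^*(Q)$.

\emph{Step 4: the lower bound.}
Let $I(Q)<\infty$, let $\Phi\in\cD^p$ be $\cF_{u,v}$-measurable, and let
$L>0$. We claim that
\begin{equation}\label{eq:lower}
 \liminf_{n\to\infty}\frac1{\log n}\log\int_Yn^{-L|M_n\Phi-Q\Phi|}\,d\mu
 \ge-I(Q).
\end{equation}
Partition a ball containing the range of $\Phi$ into Borel sets
$E_1,\dots,E_q$ of diameter at most $\eps$, and pick $y_j\in E_j$. Fix
$b\ge2$ and put $p_j=Q(N_b\Phi\in E_j)$. By invariance,
$|\sum_jp_jy_j-Q\Phi|\le\eps$.

Choose a sequence $j(k)$ in which each $j$ has asymptotic frequency $p_j$, and
in which no $j$ with $p_j=0$ occurs. Put $g_k(y)=-L|y-y_{j(k)}|$. By the
triangle inequality,
\[
 \frac1m\sum_{k<m}g_k(V_k)
 \le-L\Big|\frac1m\sum_{k<m}V_k-Q\Phi\Big|+L\eps+o(1).
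\]
Also $\bE\,b^{g_k(N_b\Phi)}\ge b^{-L\eps}\,\bP(N_b\Phi\in E_{j(k)})$. Relative
entropy decreases under coarsening, so
\[
 \sum_jp_j\log\bP(N_b\Phi\in E_j)\ge-\Ent_{vb/u}(Q)-\log q .
\]
By Lemma \ref{Lem:blocks} and \eqref{eq:interp}, the left-hand side of
\eqref{eq:lower} is at least
\[
 -2L\eps-\frac{\Ent_{vb/u}(Q)+\log q+C}{\log b}.
\]
Neither $q$ nor $C$ depends on $b$. Letting $b\to\infty$ and then $\eps\to0+$
proves \eqref{eq:lower}.

Now let $O$ be an open set containing $Q$, and take $L'>I(Q)$. The set
$\cK_{L'}\setminus O$ is compact and $\cD$ separates measures. So there are
$p$, $\Phi\in\cD^p$ and $\delta>0$ such that $|Q'\Phi-Q\Phi|\ge\delta$ for all
$Q'\in\cK_{L'}\setminus O$. The integral in \eqref{eq:lower} is then at most
$\mu_Y(M_n\in O)+n^{-L'}+n^{-L\delta}$. Taking $L>I(Q)/\delta$ gives the lower
bound for $O$. Together with Step 1, the lower bound implies that $I$ is good
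\cite[Lemma 1.2.18]{DZ}.

\emph{Step 5: other initial distributions.}
Fix $j$. Passing from $\xi_r$ to $\xi_r\circ T^j$ translates the set $z$ by
$j/r$ and changes the other coordinates uniformly by $O(j/a(r))$. Metrize
$\Omega$ by the sum of a metric for the compact Fell topology and the usual
metric for locally uniform convergence. In the corresponding bounded Lipschitz
distance,
\begin{equation}\label{eq:shift}
 \sup_x\operatorname{dist}\big(M_n(T^jx),M_n(x)\big)\to0 .
\end{equation}
If $\nu$ is admissible, then for some $K$
\[
 \nu\le K\sum_{j\le K}\mu_Y\circ T^{-j},\qquad
 \mu_Y\le K\sum_{j\le K}\nu\circ T^{-j}.
\]
Write $B^\eps$ for the $\eps$-neighbourhood of a set $B$. For large $n$ it
follows that
\[
 \nu(M_n\in B)\le C\mu_Y(M_n\in B^\eps),\qquad
 \mu_Y(M_n\in B)\le C\nu(M_n\in B^\eps).
\]
Since $I$ is good, both large deviation bounds pass to $\nu$.

\emph{Step 6: the zero of $I$.}
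Clearly $I(\bP)=0$. If $I(Q)=0$, then by \eqref{eq:ent} and invariance the
relative entropy of $Q$ on $\cF_{1/b,b}$ is at most $\log C_0$ for every $b$.
So $Q\ll\bP$, and $Q=\bP$ by ergodicity.

For every neighbourhood $O$ of $\bP$, the probabilities
$\mu_Y(M_{2^m}\notin O)$ are therefore summable. For $2^m\le n<2^{m+1}$, the
total variation distance between $M_n$ and $M_{2^m}$ is $O(1/m)$. By the
Borel--Cantelli lemma, $M_n\to\bP$ a.e.\ on $Y$. Almost every orbit enters
$Y$, so \eqref{eq:shift} extends the convergence to $X$.
\end{proof}

\section{Proof of Theorem \ref{Thm:exp}}\label{Sec:exp}

We first show that the exponent exists and is universal. We then compute it
for one renewal chain.

\begin{Lem}\label{Lem:compare}
For all $B,\eps>0$ there is $\theta>0$ with the following property. If
$\cE(2|V_n|)\le B$, $\cE(2|V_n'|)\le B$ and $\cE(\theta|V_n-V_n'|)\le1$, then
\[
 \limsup_{n\to\infty}\frac1{\log n}
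 \bigg|\log\int_Ye^{V_n}d\mu-\log\int_Ye^{V_n'}d\mu\bigg|\le\eps .
\]
\end{Lem}

\begin{proof}
We have
\[
 \int_Ye^{V_n}d\mu\le n^\eps\int_Ye^{V_n'}d\mu
 +\Big(\int_Ye^{2V_n}d\mu\Big)^{1/2}\mu_Y(|V_n-V_n'|>\eps\log n)^{1/2}.
\]
The last term is at most $n^{(B+1-\theta\eps)/2+o(1)}$. The left-hand side is
at least $n^{-B-o(1)}$ by Jensen's inequality. So the last term can be
absorbed if $\theta$ is large. Exchanging $V_n$ and $V_n'$ gives the reverse
bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:exp}]
The functions $\theta_i$ are Lipschitz, $\sum_k1/(ka(k))<\infty$, and
$Z_k\circ T^j=(Z_{k+j}-j)^+$. Hence $|\Sigma_n\circ T^j-\Sigma_n|$ is bounded
uniformly in $n$ and $x$ for each $j$. By admissibility we may assume
$\nu=\mu_Y$.

\emph{Step 1: universality.}
Let $\gamma_t(z)=\sup(z\cap(0,t])$, with $\sup\emptyset=0$. For
$R\in(0,\infty]$ put
\[
 \Psi_R(\omega)=\theta_0\min(\omega^0(1),R)
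 +\sum_{i=1}^d\int_1^e\theta_i\Big(\frac{\gamma_t(z)}t\Big)
 \frac{d\omega^i(t)}t .
\]
This function is continuous. Indeed, along a convergent sequence in $\Omega$
the values $\gamma_t(z)$ converge for a.e.\ $t$, and the derivatives of
$\omega^1,\dots,\omega^d$ converge in the weak-$*$ topology of $L^\infty$.
Fubini's theorem and comparison of sums with integrals show that
$\Sigma_n-\log n\cdot M_n\Psi_\infty$ is uniformly bounded.

For $R<\infty$ the function $\Psi_R$ is bounded. Theorem \ref{Thm:LDP} and
Varadhan's lemma give
\[
 \frac1{\log n}\log\int_Yn^{M_n\Psi_R}\,d\mu\to\sup_Q\{Q\Psi_R-I(Q)\}.
\]
By Lemma \ref{Lem:tight}(2), we can apply Lemma \ref{Lem:compare} to
$\Sigma_n$ and $\log n\cdot M_n\Psi_R$, with $B$ independent of $R$ and with
any $\eps$ once $R$ is large. Therefore
\[
 \lim_{n\to\infty}\frac1{\log n}\log\int_Ye^{\Sigma_n}d\mu
 =\lim_{R\to\infty}\sup_Q\{Q\Psi_R-I(Q)\}.
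\]
The right-hand side depends only on $\alpha$, $(\beta_i)$ and $(\theta_i)$. It
remains to evaluate the left-hand side for one system.

\emph{Step 2: a renewal chain.}
Consider the Markov chain on $\{0\}\cup(\{1,\dots,d\}\times\bN)$ that jumps
from $0$ to $(i,m)$ with probability $\beta_i(m^{-\alpha}-(m+1)^{-\alpha})$,
and then moves through $(i,m-1),\dots,(i,1),0$. Let $T$ be its shift, with the
stationary measure. Put $Y=\{x_0=0\}$, $A_i=\{x_0\in\{i\}\times\bN\}$ and
$f=1_Y$. Here $H_s^i=1$, so by Lemma \ref{Lem:crit} Assumption \ref{Asmp}
holds with $a(n)=c_\alpha n^\alpha$. Under $\mu_Y$ the excursion lengths and
their labels $\iota_j$ are all independent, and
$\mu_Y(\varphi>m)=m^{-\alpha}$ for $m\in\bN$.

We use a martingale change of measure, modelled on the treatment of clocks in
\cite{YZ,DRZ}. Let $\Lambda$ solve \eqref{eq:Lambda}, and put
\[
 h_i(y)=y^\Lambda\exp\int_y^1\frac{\theta_i(w)}w\,dw,\qquad
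 \rho(t)=\sum_i\beta_i\int_Yh_i\Big(\frac t{t+\varphi}\Big)d\mu .
\]
The function $h_i(y)$ is comparable to $y^{\Lambda-\theta_i(0)}$, and
$\theta_i(0)-\Lambda<\alpha$. So $\rho$ is finite. By dominated convergence,
integration by parts and \eqref{eq:Lambda}, as $t\to\infty$,
\begin{align}
 t^\alpha(1-\rho(t))
 &=\sum_i\beta_i\int_0^1h_i'(y)\,t^\alpha
   \mu_Y\Big(\varphi>\frac{t(1-y)}y\Big)dy\notag\\
 &\to\sum_i\beta_i\int_0^1h_i'(y)\Big(\frac y{1-y}\Big)^\alpha dy
 =\frac{\theta_0}{\alpha c_\alpha}.\label{eq:rho}
\end{align}
Let $t_j=1+\varphi_j$, and put $v(t)=\theta_{\iota_j}(t_j/t)$ for
$t_j\le t<t_{j+1}$. Then
\[
 \prod_{j<m}\frac{h_{\iota_j}(t_j/t_{j+1})}{\rho(t_j)}
 =\exp\bigg(\int_1^{t_m}(v(t)-\Lambda)\frac{dt}t
 -\sum_{j<m}\log\rho(t_j)\bigg)
\]
is a martingale in $m$ with mean one. Stop it at
$m(n)=\min\{j:t_j>n\}$, which is at most $n$. With
\[
 V_n=\int_1^nv(t)\frac{dt}t-\sum_{t_j\le n}\log\rho(t_j),
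\]
we obtain
\begin{equation}\label{eq:stop}
 n^\Lambda=\int_Ye^{V_n}\exp\bigg(\int_n^{t_{m(n)}}(v(t)-\Lambda)
 \frac{dt}t\bigg)d\mu .
\end{equation}

Condition on $m(n)$, on the earlier excursions, and on the label $i$ of the
excursion in progress at time $n$. These data determine $V_n$. By the
Lipschitz property, the last factor in \eqref{eq:stop} is comparable to
$(t_{m(n)}/n)^{\theta_i(0)-\Lambda}$. For $y\in\bN$, the conditional
probability of $t_{m(n)}>(y+1)n$ is at most
$\mu_Y(\varphi>yn)/\mu_Y(\varphi>n)=y^{-\alpha}$. As
$\theta_i(0)-\Lambda<\alpha$, the conditional expectation of that factor lies
between two positive constants. Thus $\int_Ye^{V_n}d\mu$ is comparable to
$n^\Lambda$.

\emph{Step 3: comparison of $V_n$ with $\Sigma_n$.}
By \eqref{eq:rho}, $-\log\rho(t)=(\theta_0+o(1))/(\alpha a(t))$. On the other
hand,
\[
 \sum_{k=1}^n\frac{S_k^Y}{ka(k)}
 =\sum_{j<n}1_Y\circ T^j\sum_{k=j+1}^n\frac1{ka(k)}
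 =\sum_{j<n}1_Y\circ T^j\,\frac{1+o(1)}{\alpha a(j+1)}
 +O\Big(\frac{S_n^Y}{a(n)}\Big),
\]
where $o(1)$ is a deterministic function of $j$. The integral
$\int_1^nv(t)\,dt/t$ differs from the remaining part of $\Sigma_n$ by
$O(1+\sum_{k=1}^n1_Y\circ T^k/k)$, and $1/k=o(1/a(k))$. So Lemma
\ref{Lem:tight}(3) applies to $\Sigma_n-V_n$. Lemma \ref{Lem:compare} now
gives $\int_Ye^{\Sigma_n}d\mu=n^{\Lambda+o(1)}$ for the renewal chain. By Step
1 the same holds in general.
\end{proof}

\section{Applications to Thaler's maps}\label{Sec:Thaler}

Lemma \ref{Lem:crit} covers several standard classes. Suppose that $T_Y$ is a
mixing Gibbs--Markov map, that each $\eta_i$ is constant on the elements of
its partition, and that the tail condition of that lemma holds. Then the
$H_s^i$ are bounded in the Lipschitz norm, and $P^jH\to1$ exponentially fast
for Lipschitz densities $H$ \cite{AD}. So Assumption \ref{Asmp} holds for
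every Lipschitz density $f$. Taking $Y=\{x_0=0\}$ and $d=1$, it also holds for
the shift of any irreducible recurrent Markov chain for which
$\sum_{k\le n}p^{(k)}_{00}$ is regularly varying of index in $(0,1)$. We give
details for the interval maps considered in \cite{Tha02,Ser24}.

\begin{Asmp}[Thaler's map]\label{Asmp:Thaler}
The map $T:[0,1]\to[0,1]$ has two increasing full branches, which extend to
$C^2$ maps on $[0,c]$ and $[c,1]$. We have $T'(0)=T'(1)=1$, the left branch
satisfies $T''>0$ on $(0,c]$, and the right branch satisfies $T''<0$ on
$[c,1)$. For some $p>1$ and $b>0$, the function $Tx-x$ is regularly varying of
index $p+1$ at $0$, and
\[
 1-x-T(1-x)\sim b^p(Tx-x)\qquad(x\to0+).
\]
\end{Asmp}

Put
\[
 \alpha=\frac1p,\qquad\beta_1=\frac{T'(c-)}{T'(c-)+T'(c+)/b},\qquad
 \beta_2=1-\beta_1 .
\]
Let $\{\gamma,T\gamma\}$ be an orbit of period two with $\gamma<c<T\gamma$.
Take $0<c_0\le\gamma$ and $T\gamma\le c_1<1$, and let $Y=[c_0,c_1]$,
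$A_1=[0,c_0)$ and $A_2=(c_1,1]$. We use the following known facts. Items
(a)--(c) are from \cite{Tha02,ThZw} and are collected in
\cite[Section 8]{Ser24}; item (d) is the theorem of \cite{Tha95}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ is a CEMPT for an infinite measure $d\mu=h\,dx$, with $h$ positive
and continuous on $(0,1)$. The set $Y$ dynamically separates $A_1$ and $A_2$.
We normalize $\mu(Y)=1$.
\item $\mu_Y(\varphi>n)$ is regularly varying of index $-\alpha$, and
$\mu_Y(\eta_i>n)\sim\beta_i\mu_Y(\varphi>n)$. The densities
$P1_{\{\eta_i=n\}}/\mu_Y(\eta_i=n)$ converge in $L^\infty(\mu_Y)$ to a density
$H^{(i)}$ of bounded variation.
\item The indicator of any non-degenerate compact interval in $(0,1)$ is
uniformly sweeping for $1_Y$.
\item There are constants $a_n\to\infty$ such that
$a_n^{-1}\sum_{k<n}\hT^ku\to\int u\,d\mu$ uniformly on $Y$, for every Riemann
integrable $u$ supported on $Y$.
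\end{enumerate}

\begin{Thm}\label{Thm:Thaler}
Let $T$ satisfy Assumption \ref{Asmp:Thaler}. Let $\nu$ be a probability
measure on $[0,1]$ with a Riemann integrable density with respect to the
Lebesgue measure.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The conclusions of Theorems \ref{Thm:LDP} and \ref{Thm:exp} and of
Corollary \ref{Cor:J} hold under $\nu$, with
$a(n)=c_\alpha/\mu_Y(\varphi>n)$, for every Riemann integrable
$\mu$-probability density $f$ supported on $Y$.
\item The empirical measures
\[
 E_n(x)=\Big(\sum_{k=1}^n\frac1k\Big)^{-1}\sum_{k=1}^n\frac1k\,\delta_{T^kx}
\]
satisfy under $\nu$ the LDP in $\mathcal P([0,1])$ at speed $\log n$. The rate
function equals
\[
 \sup\{-tu-(1-t)v:\ u,v>-\alpha,\ \beta_1\psi(u)+\beta_2\psi(v)=0\}
\]
at $t\delta_0+(1-t)\delta_1$, $0\le t\le1$, and is infinite at all other
measures.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) The density $H_s^i$ is a mixture of the densities in (b). Any fixed finite
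set of indices $n$ contributes $O(s/c_i(s))=o(1)$ to it. So $H_s^i\to H^{(i)}$
uniformly. Abel summation of (d), applied to $1_Y$, $f$ and $H^{(i)}$, now
gives \eqref{eq:ratio}. By Lemma \ref{Lem:crit}, Assumption \ref{Asmp} holds.

It remains to check that $\nu$ is admissible. Put $G=d\nu/d\mu$. Then $G$ is
bounded below by a positive constant on some interval, so by (c) it is
uniformly sweeping for $1_Y$. Conversely, $TY$ covers $A_1\cup A_2$ up to a
null set, and $T'$ is bounded. Hence $h(1_Y+\hT1_Y)$ is bounded away from zero
a.e.\ on $[0,1]$. Since $Gh$ is bounded, $G\le C(1_Y+\hT1_Y)$.

(2) The rate function $J_*$ of Corollary \ref{Cor:J} is infinite off the
simplex. So for every $\eps>0$ and every choice of $Y$, the probability
$\nu(E_n(Y)>\eps)$ decays faster than any power of $n$. Consequently
$t_n=E_n([0,c))$ satisfies the LDP with rate function $J_*(t,1-t)$.

The Wasserstein distance between $E_n$ and $t_n\delta_0+(1-t_n)\delta_1$ is at
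most $\max(c_0,1-c_1)+E_n(Y)$. Since $c_0$ and $1-c_1$ can be taken
arbitrarily small, the two sequences are exponentially equivalent. The
assertion follows from \cite[Theorem 4.2.13]{DZ}.
\end{proof}

\begin{Rem}
The map $x\mapsto(1-x)^{-1}-x^{-1}$ conjugates a symmetric Thaler map with
$p=2$ to Boole's transformation \cite[Example 1.1]{Ser24}. The initial
distributions of Example \ref{Ex:2} correspond to Riemann integrable densities
on $[0,1]$. So that example follows from Theorem \ref{Thm:Thaler} with
$\alpha=\beta_1=\beta_2=1/2$, since the rate functions are convex and
continuous on the stated ranges.
\end{Rem}

\end{document}
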